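# Ranks as exponents: a short proof that fixed point certificates for MDPs are sound and complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Quatmann, Schäffeler, Weininger, Winkler and Zilken gave eight kinds of certificates for bounds on optimal reachability probabilities and expected rewards in arbitrary finite Markov decision processes. We give a short, self-contained proof that all eight are sound and complete. The main observation concerns their most involved object, the ranking function for non-almost-sure reachability: it is an ordinary Bellman inequality on a different scale. Exponentiating the ranks gives the inequality, and sorting a solution of the inequality gives the ranks.

## 1. The theorem

A Markov decision process (MDP) has a finite set $S$ of states and a finite nonempty set $A(s)$ of actions at each state $s$. An action $a$ is a probability distribution on $S$, and its *successors* form its support $\mathrm{Post}(a)$. Write
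$$P_af=\sum_{t\in \mathrm{Post}(a)}a(t)f(t).$$
Let $p\in(0,1)$ be a lower bound on all positive transition probabilities.

Fix a target $T\subseteq S$ and rewards $\mathrm{rew}:S\to[0,\infty)$. For a path $s_0s_1\ldots$, let $\tau$ be the time of its first visit to $T$. The reward of the path is $\sum_{k<\tau}\mathrm{rew}(s_k)$ if $\tau<\infty$, and $\infty$ otherwise. (The displayed definition in [1] also counts $k=\tau$. Its operators and results require that the target's reward is not counted.)

For $\mathrm{opt}\in\{\min,\max\}$, let $\mathrm{Pr}^{\mathrm{opt}}(s)$ be the optimal probability of reaching $T$ from $s$, and $\mathrm{Rew}^{\mathrm{opt}}(s)$ the optimal expected reward. As in [1], the optima are over memoryless deterministic strategies. The opposite of $\mathrm{opt}$ is $\overline{\mathrm{opt}}$.

A *ranking* is a function $r:S\to\mathbb N\cup\{\infty\}$. For $s\notin T$, with $a$ ranging over $A(s)$, define
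$$
\begin{aligned}
\mathcal B^{\mathrm{opt}}x(s)&=\operatorname{opt}_a P_ax,\\
\mathcal E^{\mathrm{opt}}x(s)&=\mathrm{rew}(s)+\operatorname{opt}_a P_ax,\\
\mathcal D^{\mathrm{opt}}r(s)&=1+\operatorname{opt}_a\min_{\mathrm{Post}(a)}r,\\
\mathcal C^{\mathrm{opt}}r(s)&=\operatorname{opt}_a\Big(\min_{\mathrm{Post}(a)}r+[\,r\text{ is not constant on }\mathrm{Post}(a)\,]\Big).
\end{aligned}
$$
Here $[\cdot]$ is $1$ for a true statement and $0$ for a false one. On $T$ the four operators take the values $1,0,0,\infty$ respectively. The operator $\mathcal C$ is the *complementary distance operator* of [1].

Two variants of $\mathcal D^{\min}$ restrict the actions. The operator $\mathcal D^{\min}_{x\uparrow}$ uses only those with $P_ax\ge x(s)$, and $\mathcal D^{\min}_{x\downarrow}$ only those with $\mathrm{rew}(s)+P_ax\le x(s)$.

The certificates of [1, Tables 1 and 2] are listed below. In rows 1–3, $x\in[0,1]^S$. In rows 4–6, $x\in[0,\infty]^S$. Rows 1 and 4 each cover two cases.

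| Row | Claim | Condition on $x$ | Condition on $r$ | For all $s\notin T$ |
|---|---|---|---|---|
| 1 | $\mathrm{Pr}^{\mathrm{opt}}\le x$ | $\mathcal B^{\mathrm{opt}}x\le x$ | none | none |
| 2 | $x\le\mathrm{Pr}^{\min}$ | $x\le\mathcal B^{\min}x$ | $\mathcal D^{\max}r\le r$ | $x(s)>0\Rightarrow r(s)<\infty$ |
| 3 | $x\le\mathrm{Pr}^{\max}$ | $x\le\mathcal B^{\max}x$ | $\mathcal D^{\min}_{x\uparrow}r\le r$ | $x(s)>0\Rightarrow r(s)<\infty$ |
| 4 | $x\le\mathrm{Rew}^{\mathrm{opt}}$ | $x\le\mathcal E^{\mathrm{opt}}x$ | $\mathcal C^{\overline{\mathrm{opt}}}r\le r$ | $x(s)=\infty\Rightarrow r(s)<\infty$ |
| 5 | $\mathrm{Rew}^{\max}\le x$ | $\mathcal E^{\max}x\le x$ | $\mathcal D^{\max}r\le r$ | $x(s)<\infty\Rightarrow r(s)<\infty$ |
| 6 | $\mathrm{Rew}^{\min}\le x$ | $\mathcal E^{\min}x\le x$ | $\mathcal D^{\min}_{x\downarrow}r\le r$ | $x(s)<\infty\Rightarrow r(s)<\infty$ |

**Theorem.** The following hold in every finite MDP.

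- **(a) Soundness.** In each row, the conditions imply the claim.
- **(b) Completeness.** In each row, the conditions can be met with $x$ equal to the exact value. Thus every true bound follows from a certificate.
- **(c) Non-almost-sure reachability.** If $\mathcal C^{\mathrm{opt}}r\le r$, then $\mathrm{Pr}^{\mathrm{opt}}\le 1-p^{\,r}$, where $p^\infty=0$. The least fixed point of $\mathcal C^{\mathrm{opt}}$ exists and is finite exactly where $\mathrm{Pr}^{\mathrm{opt}}<1$.

The certificates we construct for (b) satisfy the last column on $T$ as well, so it does not matter whether it is required there.

## 2. Previous work and what is new

**Previous results.** Hölzl [2] certified upper bounds on maximal and lower bounds on minimal reachability probabilities. The Farkas certificates of Funke, Jantsch and Baier [3] place restrictions on end components. Jantsch [4] lifted these by certifying an end component decomposition, and treated rewards when the target is reached almost surely.

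The theorem above is due to [1], except that its Proposition 2 concludes only $\mathrm{Pr}^{\mathrm{opt}}(s)<1$ for $r(s)<\infty$, without the explicit bound in (c). Later work treats other objectives and games [5, 6]. I know of no other proof of the whole theorem.

The proof in [1, Appendices B–E] imports three results: the least fixed point characterisation of reachability, a uniqueness theorem for Bellman equations [7, Theorem 10.109], and the sufficiency of memoryless strategies. It then treats probabilities and rewards separately, using modified Bellman operators, step-bounded values and several inductions on distance.

The authors call the certificate in (c) a key novelty and "surprisingly involved". Its analysis takes four auxiliary lemmas and several pages, including the construction of a bottom maximal end component and an iteration towards a smaller fixed point. For (b), they describe how to compute certificates, but do not explicitly prove that the rankings in rows 3 and 6 exist.

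**What is new.** The contribution is the proof, together with the bound in (c). There are three simplifications.

1. Solutions of $\mathcal Cr\le r$ and of $\mathcal Bx\le x$ translate into each other, one action at a time (Lemma 1). This replaces the whole analysis of $\mathcal C$.
2. Probabilities and rewards are treated as one problem. A single exponential potential gives the soundness of rows 2, 3, 5 and 6, and also decides when expected rewards are finite.
3. Completeness in rows 3 and 6 follows from soundness in the opposite direction, by a small perturbation.

None of the three imported results is assumed, and no end component decomposition is used. Beyond elementary probability we need only Fatou's lemma and, for the last sentence of (c), the Knaster–Tarski theorem.

**Credit for the ingredients.** Telescoping a Bellman inequality is the standard verification argument of dynamic programming [8]. Exponential potentials are related to the scaled martingales of [9, 10]. Grouping states by value is the value-class technique for stochastic games, as in [11]. The perturbation in Lemma 4 is in the spirit of [12]. It uses the extremal-set argument of [7, Theorem 10.19], highlighted in [13].

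## 3. Proof

Neither the values nor the certificate conditions depend on the actions or rewards at target states. We therefore make every target state absorbing and give it reward $0$.

Until the last step of the proof, we allow deterministic strategies that depend on the whole history, and define the values as infima or suprema over these. The last step shows that memoryless strategies give the same values.

### 3.1 Complementary ranks are rescaled probabilities

**Lemma 1.**

(i) If $\mathcal C^{\mathrm{opt}}r\le r$, then $x=1-p^{\,r}$ satisfies $\mathcal B^{\mathrm{opt}}x\le x$.

(ii) If $x\in[0,1]^S$ and $\mathcal B^{\mathrm{opt}}x\le x$, then $\mathcal C^{\mathrm{opt}}r\le r$ for
$$r(s)=\begin{cases}\#\{t:x(t)<x(s)\}&\text{if }x(s)<1,\\ \infty&\text{if }x(s)=1.\end{cases}$$

*Proof.* In both parts, $r(s)=\infty$ exactly when $x(s)=1$. These states include $T$, and the conclusion is trivial at them. Fix any other state $s$.

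Since finite ranks are integers, the term of an action $a$ in the definition of $\mathcal C$ equals
$$\min\Big\{1+\min_{\mathrm{Post}(a)}r,\ \max_{\mathrm{Post}(a)}r\Big\}.\tag{1}$$
It is therefore at most $r(s)$ exactly when
$$\text{some successor has rank}<r(s),\quad\text{or all successors have rank}\le r(s).\tag{$*$}$$
The inequalities for $\mathcal B$ and $\mathcal C$ quantify over actions in the same way: all actions for max, some action for min. So it suffices to consider one action $a$.

(i) The first alternative of $(*)$ gives $P_a(p^{\,r})\ge p\cdot p^{\,r(s)-1}$. The second gives $P_a(p^{\,r})\ge p^{\,r(s)}$ directly. In either case $P_ax\le x(s)$.

(ii) If the average $P_ax$ is at most $x(s)$, then some successor has $x<x(s)$ or all successors have $x=x(s)$. Since $r$ orders the states exactly as $x$ does, $(*)$ follows. ∎

### 3.2 One problem for probabilities and rewards

Fix $\mathrm{opt}$. Give a path the payoff
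$$X=\sum_{k\ge0}c(s_k)+\omega\cdot[\tau=\infty],\qquad\text{with }\infty\cdot0=0,$$
in one of two cases:

- *avoidance*: $c=0$ and $\omega=1$;
- *reward*: $c=\mathrm{rew}$ and $\omega=\infty$.

In both cases $X\le\omega$, with equality on paths that miss $T$. Let $J^\pi(s)$ be the expected payoff of a strategy $\pi$ from $s$, and let $v(s)$ be its optimum over $\pi$. For $y\in[0,\omega]^S$ and $a\in A(s)$, put
$$Q_ay=c(s)+P_ay,\qquad Fy(s)=\begin{cases}0&s\in T,\\ \operatorname{opt}_{a\in A(s)}Q_ay&s\notin T.\end{cases}$$

In the reward case, $v=\mathrm{Rew}^{\mathrm{opt}}$ and $F=\mathcal E^{\mathrm{opt}}$. In the avoidance case, $v$ equals
$$u:=1-\mathrm{Pr}^{\overline{\mathrm{opt}}},$$
and $F(1-x)=1-\mathcal B^{\overline{\mathrm{opt}}}x$.

We use two elementary facts. The first is
$$v=Fv.\tag{2}$$
Indeed, $v=0$ on $T$. Elsewhere $X(s_0s_1\ldots)=c(s_0)+X(s_1\ldots)$, and a strategy consists of a first action and a freely chosen continuation for each successor.

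The second is telescoping. Let $f,g:S\to[0,\infty]$, and suppose that $g(s)+P_af\le f(s)$ whenever $\pi$ uses $a$ at $s$. Induction on $n$ gives
$$\mathbb E^\pi\Big[\sum_{k<n}g(s_k)+f(s_n)\Big]\le f(s_0).\tag{3}$$
The same holds with both inequalities reversed.

Given $y\in[0,\omega]^S$ and a ranking $r$, call an action $a\in A(s)$ *good* if
$$Q_ay\le y(s)\qquad\text{and}\qquad 1+\min_{\mathrm{Post}(a)}r\le r(s).$$
Call $(y,r)$ an *upper certificate* if, at each $s\notin T$:

- **(U1)** every action is good (for max), or some action is good (for min);
- **(U2)** $r(s)=\infty$ implies $y(s)=\omega$.

In the reward case with $y=x$, these are exactly the conditions of row 5 (max) and row 6 (min). In the avoidance case with $y=1-x$, they are exactly those of row 2 (max) and row 3 (min).

A strategy is *good* if it uses only good actions outside $T$. By (U1), every strategy is good for max, and some memoryless strategy is good for min.

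### 3.3 Upper and lower bounds

**Lemma 2.** Let $(y,r)$ be an upper certificate and $R=\{s\notin T:r(s)<\infty\}$. There is $K<\infty$ such that every good strategy $\pi$ visits $R$ at most $K$ times in expectation and satisfies $J^\pi\le y$. In particular, $v\le y$.

*Proof.* Let $w=(p/2)^r$. A good action at $s\in R$ satisfies
$$P_aw\ge p\,(p/2)^{r(s)-1}=2w(s).$$
So $f=1-w$ and $g=w\mathbf 1_R$ satisfy the hypothesis of (3) on $R$. They also satisfy it outside $R$, where $g=0$ and either the state is absorbing or $f=1$. Hence $\mathbb E^\pi\sum_k g(s_k)\le1$. We may take $K=1/\min_Rw$, or $K=0$ if $R$ is empty.

Thus almost every path visits $R$ only finitely often. Such a path either reaches $T$ or, by (U2), has $y(s_n)=\omega$ for all large $n$. In both cases
$$X\le\sum_{k<n}c(s_k)+y(s_n)\qquad\text{for all large }n.$$
Fatou's lemma and (3), with $f=y$ and $g=c$, give $J^\pi\le y$. ∎

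**Lemma 3.** Let $y\in[0,\omega]^S$ satisfy $y\le Fy$ and be finite wherever $v$ is finite. Then $y\le v$.

*Proof.* Fix $s$ with $v(s)<\infty$. For min, let $\pi$ be any strategy with $J^\pi(s)<\infty$. For max, let $\pi$ be a memoryless strategy that maximises $Q_ay$ at every state. It suffices to show $y(s)\le J^\pi(s)$.

In both cases $y(t)\le Q_ay$ whenever $\pi$ uses $a$ at $t$. Moreover, starting from $s$, the strategy never visits a state with $v=\infty$. For min, such a visit would force $J^\pi(s)=\infty$. For max, (2) shows that all successors of a state of finite value have finite value.

Let $b\le\omega$ be the largest finite entry of $y$. Since $y\le Fy=0$ on $T$, we have $y(s_n)\le b\,[\tau>n]$ almost surely. The reversed form of (3) gives
$$y(s)\le\mathbb E^\pi\sum_{k<n}c(s_k)+b\,\mathbb P^\pi(\tau>n).$$
As $n\to\infty$, the right side tends to $\mathbb E^\pi\sum_kc(s_k)+b\,\mathbb P^\pi(\tau=\infty)$, which is at most $J^\pi(s)$. ∎

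### 3.4 The exact value has a certificate

**Lemma 4.** There is a ranking $r$, zero on $T$, such that $(v,r)$ is an upper certificate.

*Proof.* Call $a\in A(s)$ *admissible* if $Q_av\le v(s)$. By (2), all actions are admissible for max, and every state has an admissible action for min.

Give rank $0$ to $T$. In round $i=1,2,\ldots$, give rank $i$ to each unranked state at which every action (for max), or some admissible action (for min), has a successor ranked in an earlier round. Give rank $\infty$ to the set $W$ of states that are never ranked. Then (U1) holds, and it remains to show that $v=\omega$ on $W$.

For max, each state of $W$ has an action whose successors all lie in $W$. Playing these actions avoids $T$ forever, so $v=\omega$ on $W$.

For min, every admissible action at a state of $W$ has all its successors in $W$. Suppose that $W\ne\emptyset$ and $m=\min_Wv<\omega$. Let $Z=\{s\in W:v(s)=m\}$. An admissible action at a state of $Z$ has $P_av\le m$, while all its successors have $v\ge m$. So its successors all lie in $Z$.

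Put $y=v+\delta\mathbf 1_Z$, where $\delta>0$ is small and $m+\delta\le\omega$. Consider an action $a$ at a state of $Z$.

- If $a$ is admissible, then $Q_ay=Q_av+\delta\ge m+\delta$, by (2).
- Otherwise $Q_av>m$, so $Q_ay\ge Q_av\ge m+\delta$ once $\delta$ is small enough.

Outside $Z$ we have $y=v=Fv\le Fy$. Hence $y\le Fy$ everywhere, and Lemma 3 gives $y\le v$. This is false on $Z$. ∎

**Lemma 5.** $\mathrm{Rew}^{\mathrm{opt}}(s)=\infty$ if and only if $u(s)>0$.

*Proof.* If $u(s)>0$, then every strategy (for min), or some strategy (for max), misses $T$ with positive probability. So $\mathrm{Rew}^{\mathrm{opt}}(s)=\infty$.

Suppose $u(s)=0$. Take the upper certificate $(u,r)$ given by Lemma 4 in the avoidance case. A good action at a state with $u=0$ has $P_au=0$, so a good strategy from $s$ stays in $\{u=0\}$. By (U2), it stays in $R$ until it reaches $T$. Lemma 2 gives $\mathbb E^\pi\tau\le K$ for every good strategy $\pi$. Therefore $\mathrm{Rew}^{\mathrm{opt}}(s)\le K\max_S\mathrm{rew}$. ∎

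### 3.5 Proof of the theorem

**Rows 2, 3, 5 and 6.** These are the upper certificates. Lemma 2 is their soundness and Lemma 4 is their completeness.

**Row 1.** With $y=1-x$, the condition is $y\le Fy$ for the avoidance problem with the opposite optimisation direction. Lemma 3 gives soundness, and (2) gives completeness.

**Part (c).** The bound follows from Lemma 1(i) and row 1. Conversely, Lemma 1(ii) applied to $x=\mathrm{Pr}^{\mathrm{opt}}$ gives a solution of $\mathcal C^{\mathrm{opt}}r\le r$ that is finite wherever $\mathrm{Pr}^{\mathrm{opt}}<1$.

By (1), $\mathcal C^{\mathrm{opt}}$ is monotone. By the Knaster–Tarski theorem, it has a least fixed point, which is also the least solution of $\mathcal C^{\mathrm{opt}}r\le r$. That fixed point is therefore finite exactly where $\mathrm{Pr}^{\mathrm{opt}}<1$.

**Row 4.** If the conditions hold, then $x=0$ on $T$, and part (c) and Lemma 5 give
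$$x(s)=\infty\ \Rightarrow\ r(s)<\infty\ \Rightarrow\ u(s)>0\ \Rightarrow\ \mathrm{Rew}^{\mathrm{opt}}(s)=\infty.$$
So Lemma 3 applies and gives soundness.

For completeness, take $x=\mathrm{Rew}^{\mathrm{opt}}$ and let $r$ be the least fixed point of $\mathcal C^{\overline{\mathrm{opt}}}$. The conditions hold by (2), Lemma 5 and part (c).

**Memoryless strategies.** It remains to show that each $v(s)$ is attained by a memoryless strategy.

- For min, take a good memoryless strategy for the certificate of Lemma 4 and apply Lemma 2.
- For max with $v(s)<\infty$, take the strategy in the proof of Lemma 3 with $y=v$.
- For max with $v(s)=\infty$, Lemma 5 gives $u(s)>0$. By the previous case, a memoryless strategy attains $u(s)$. Its expected reward is infinite.

So the values used in the proof are those of Section 1. ∎

## 4. The supplementary rules of [1]

The other proof rules in [1] follow quickly.

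**Witness strategies.** These rules are rows 2 and 5 applied to the Markov chain induced by the witness.

**Positive reachability.** Suppose $\mathcal D^{\overline{\mathrm{opt}}}r\le r$, and put $x=p^{\,r}$. Any action with $1+\min_{\mathrm{Post}(a)}r\le r(s)$ has $P_ax\ge x(s)$. So $(x,r)$ satisfies row 2 or row 3, and $\mathrm{Pr}^{\mathrm{opt}}\ge p^{\,r}$. Conversely, the rankings given by (b) for these rows satisfy $\mathcal D^{\overline{\mathrm{opt}}}r\le r$ and are finite wherever $\mathrm{Pr}^{\mathrm{opt}}>0$.

**Accumulated rewards.** Appendix F of [1] gives soundness results for the alternative payoff $X'=\sum_k\mathrm{rew}(s_k)$. We keep the convention that target states are absorbing and have reward $0$. The upper-bound rule, $\mathcal E^{\mathrm{opt}}x\le x$, is then immediate from (3).

The lower-bound rule for min consists of a set $T'$, a row 4 certificate for the target $T'$, and a ranking $r'$. This ranking is finite outside $T'$ and satisfies $\mathcal D^{\max}r'\le r'$ for the target $\{\mathrm{rew}>0\}$.

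Under any memoryless strategy, every recurrent class disjoint from $T'$ therefore contains a rewarded state. So almost every path that misses $T'$ has $X'=\infty$. Hence $X'$ is almost surely at least the reward for the target $T'$, and row 4 gives soundness. The lower-bound rules for max apply this rule to the chain induced by a strategy.
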